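\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dub}{D_{\overline{B}*}}
\newcommand{\udim}{\overline{\dim}_B}
\newcommand{\Ha}{\mathcal{H}^{\alpha}_{\infty}}
\newcommand{\CF}{C_1^{\alpha}(F)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The exact upper box dimension of generic H\"older level sets}
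\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantity $\dub(\alpha,F)$ of Buczolich and Maga describes the upper box dimension of the level sets of generic $1$-H\"older-$\alpha$ functions on a fractal $F$. For the Sierpi\'nski triangle they obtained lower and upper estimates. We show that the exact value is $\frac{\log 3}{\log 2}-\alpha$ for all $0<\alpha\le1$. More generally, it is $\dim_HF-\alpha$ for every connected self-similar set with more than one point, with no condition on overlaps or rotations. For $0<\alpha<1$ we determine $\dub(\alpha,F)$ for every compact $F\subset\R^p$ in terms of the geometry of $F$. The proof uses a mapping theorem at the critical exponent: if $\alpha<1$, then every Borel set in $\R^p$ of positive $\alpha$-dimensional Hausdorff measure can be mapped onto an interval by a H\"older-$\alpha$ function.
\end{abstract}

\maketitle
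\tableofcontents

\section{Introduction}

The size of the level sets of a generic function reflects the structure of its domain. For continuous functions, the Hausdorff dimension of the level sets was found by Kirchheim \cite{Ki} on cubes and by Balka, Buczolich and Elekes \cite{BBE} on compact metric spaces. Box and packing dimensions were treated by Balka \cite{Ba}. Buczolich, Maga and V\'ertesy \cite{BMV1,BMV2} began the study of generic $1$-H\"older-$\alpha$ functions, for which the metric of the domain restricts how fast the function can oscillate.

Upper box dimension was brought into this setting by Buczolich and Maga \cite{BM}, who introduced the quantity $\dub(\alpha,F)$ recalled in Section \ref{sec:prelim}. They proved that $\dub(\alpha,F)\le\udim F-\alpha$ whenever the right side is non-negative. They also proved that $\dub(\alpha,F)\ge\dim_HF-1$ if $\alpha<1$ and $F$ is a connected self-similar set which satisfies the open set condition and has finitely many directions. For the Sierpi\'nski triangle $\Delta$, an explicit construction gave them a step function as a lower bound, which comes close to the upper bound near the exponents $\frac{\log3}{2n\log2}$. They asked whether the gap can be reduced, and whether their assumptions on connectivity and homogeneity can be relaxed \cite[Questions 5.2--5.4]{BM}. (Statements of \cite{BM} are quoted and numbered as in the arXiv version.)

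We know of no later improvement of these bounds. The sharper estimates of \cite{BMV3} concern Hausdorff and lower box dimension. On intervals and cubes, the analogous critical value appears for prevalent H\"older functions in the work of Anttila, B\'ar\'any and K\"aenm\"aki \cite{ABK}, and for specially constructed functions in the work of Esser and Seuret \cite{ES}.

In this paper we close the gap:
$$\dub(\alpha,\Delta)=\frac{\log3}{\log2}-\alpha\qquad(0<\alpha\le1).$$
In fact $\dub(\alpha,F)=\dim_HF-\alpha$ for every connected self-similar set with more than one point. Moreover, for the generic function the lower estimate holds at every level strictly between the minimum and the maximum (Theorem \ref{thm:ss}).

Without homogeneity the answer need not be $\dim_H F-\alpha$, but for $\alpha<1$ it can still be determined. If $F\subset\R^p$ is any compact connected set with more than one point, then
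\begin{equation}\label{eq:cont}
\dub(\alpha,F)=\sup_{x\in F}\ \liminf_{\substack{F\ni y\to x\\R\to0}}\ \inf\Big\{\udim\big(F\cap B(y,R)\setminus Z\big):\Ha(Z)\le\tfrac14R^\alpha\Big\}-\alpha .
\end{equation}
Thus what matters is the part of the local box dimension that survives the removal of sets of small Hausdorff content. Formula \eqref{eq:cont} is a special case of Theorem \ref{thm:main}, which covers all compact sets. That theorem also shows that packing dimension gives the same answer, and it decides when the dimension in question has a single generic value. Contrary to \cite[Theorem 3.8]{BM}, such a value can fail to exist even for very simple sets, see Remark \ref{rem:generic}. For $\alpha=1$ we treat only connected self-similar sets.

Section \ref{sec:prelim} contains the notation and the known results that we use.

In Section \ref{sec:images} we prove the mapping theorem stated in the abstract.

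In Section \ref{sec:compact} it is applied to determine $\dub(\alpha,F)$ for compact sets.

Section \ref{sec:ss} deals with connected self-similar sets and the Sierpi\'nski triangle. It can be read independently of Sections \ref{sec:images} and \ref{sec:compact}.

Two remaining questions are stated in Section \ref{sec:open}.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $F\subset\R^p$ is non-empty and compact, and $0<\alpha\le1$. We write $B(x,R)$ for the closed ball, $|A|$ for the diameter of $A$, and $\lambda$ for Lebesgue measure on $\R$. The family of half-open dyadic cubes of side $2^{-n}$ is $\cD_n$. The side of a cube $Q$ is $\ell(Q)$. If $Q$ is a cube or an interval, then $cQ$ is the closed concentric one which is $c$ times as large. A continuum is a compact connected set with more than one point. The Hausdorff content is
$$\mathcal H^t_\infty(A)=\inf\Big\{\sum|U_i|^t:A\subset\bigcup U_i\Big\}.$$
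Note that $\mathcal H^t_\infty(A)\le\Ha(A)^{t/\alpha}$ for $t\ge\alpha$.

For a real function $f$, let $\|f\|$ be its supremum norm, $\Lip f$ its Lipschitz constant, and
$$[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.$$
The outer measure of $f(A)$ is at most $[f]\Ha(A)$. The space $\CF=\{f:F\to\R:[f]\le1\}$ is complete in the supremum norm. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\CF$.

Following \cite{BM}, let $\dub^f(F)$ be the essential infimum of $\udim f^{-1}(r)$ over $r\in f(F)$ if $\lambda(f(F))>0$, and let it be $0$ otherwise. Put
$$\dub(\alpha,F)=\inf_{\mathcal G}\ \sup_{f\in\mathcal G}\dub^f(F),$$
where $\mathcal G$ runs over the dense $G_\delta$ subsets of $\CF$. The upper estimate mentioned in the introduction is the following consequence of \cite[Lemma 3.9]{BM}.

\begin{lemma}\label{lem:BM}
If $f\in\CF$, then $\udim f^{-1}(r)\le\max(0,\udim F-\alpha)$ for almost every $r$.
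\end{lemma}

By McShane's formula $x\mapsto\inf_{y\in A}(f(y)+[f]|x-y|^\alpha)$, a function on $A$ extends to $\R^p$ with the same H\"older constant. Truncation and mollification then give the following standard facts.

\begin{lemma}\label{lem:ext}
\textup{(a)} Let $g\in\CF$, $A\subset F$ and $f:A\to\R$. If $[f]\le1$ and $|f-g|\le\eps$ on $A$, then $f$ extends to an element of $\CF$ with $\|f-g\|\le\eps$.

\textup{(b)} The restrictions to $F$ of the Lipschitz $C^\infty$ functions $g:\R^p\to\R$ with $[g]<1$ are dense in $\CF$.
\end{lemma}

If $H\subset\R$ is non-empty and compact, we put
$$\pi_H(t)=\lambda(H\cap(-\infty,t]).$$
This function is $1$-Lipschitz, and $\pi_H(H)=\pi_H(\R)=[0,\lambda(H)]$.

We need Frostman's lemma \cite[Theorem 8.8]{Ma} and the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}.

\begin{theorem}\label{thm:frostman}
For every bounded Borel set $E\subset\R^p$ there is a measure $\mu$, supported on a compact subset of $E$, such that $\mu(B(x,R))\le R^\alpha$ for all $x,R$, and $\mu(E)\ge c\Ha(E)$. Here $c>0$ depends only on $p$.
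\end{theorem}

\begin{theorem}\label{thm:LLL}
Consider finitely many events, each of probability at most $q$, and each mutually independent of all but at most $d$ of the others. If $eq(d+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

A \emph{self-similar set} is the attractor of finitely many contracting similarities. No separation is assumed. Such a set satisfies $\dim_HF=\udim F$ by a theorem of Falconer \cite{Fa}. Composing the defining maps, we find $c_F>0$ such that for $x\in F$ and $0<\rho\le|F|$ there is a similarity $S$ with
\begin{equation}\label{eq:copy}
x\in S(F)\subset F\cap B(x,\rho),\qquad\text{the ratio of $S$ being at least }c_F\rho.
\end{equation}

Finally, a set is \emph{$(\delta,v)$-rich} if for some $0<\rho\le\delta$ it contains at least $\rho^{-v}$ points at mutual distance at least $\rho$. A bounded set which is $(\delta,v)$-rich for arbitrarily small $\delta$ has upper box dimension at least $v$.

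\section{H\"older images of measures}\label{sec:images}

Keleti, M\'ath\'e and Zindulka \cite{KMZ} showed that a compact set $E$ can be mapped onto an interval by a H\"older-$\alpha$ function if $\dim_HE>\alpha$. They also showed that $\mathcal H^\alpha(E)>0$ suffices if $E$ is a monotone metric space. For $\alpha=1$ positive measure does not suffice, even in the plane, by an example of Vitushkin, Ivanov and Melnikov \cite{VIM,Ke}. We prove that for $\alpha<1$ it always does.

\begin{theorem}\label{thm:spread}
Let $0<\alpha<1$. There are constants $C_0,c_0>0$, depending only on $p$ and $\alpha$, with the following properties.

\textup{(a)} Let $\mu$ be a compactly supported measure on $\R^p$ with $\mu(B(x,R))\le R^\alpha$ for all $x,R$. Then there is $h:\R^p\to\R$ with $[h]\le C_0$ whose push-forward satisfies $h_*\mu\le\lambda$.

\textup{(b)} Let $E\subset\R^p$ be a non-empty bounded Borel set, and let $I$ be a closed interval with $|I|\le c_0\Ha(E)$. Then there is $h:\R^p\to I$ with $[h]\le1$ and $h(E)=I$.
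\end{theorem}

\begin{proof}
For (b), apply (a) to the measure given by Theorem \ref{thm:frostman}. The image $H$ of its support has $\lambda(H)\ge c\Ha(E)$. A suitable affine function of $\pi_H\circ h$ has the required properties.

To prove (a), assume $\mu\neq0$. Fix $\eta\in(0,1/2]$ with $1+2\eta<2^{1/\alpha-1}$. Below, $C$ denotes constants depending only on $p$ and $\alpha$. We shall choose a large $K$ and then a small $\gamma$, also depending only on $p$ and $\alpha$. The constants $C$ do not depend on these choices. Put
$$\delta_k=2^{-k}\mu(\R^p),\qquad\ell_k=(\gamma\delta_k)^{1/\alpha}.$$
Starting from $g_0=0$, we construct functions $g_k:\R^p\to\R$ such that
\begin{itemize}
\item[(i)] $(g_k)_*\mu(I)\le|I|+\delta_k$ for every interval $I$,
\item[(ii)] $\Lip g_k\le K\delta_k/\ell_k$,
\item[(iii)] $\|g_{k+1}-g_k\|\le C\delta_k$.
\end{itemize}
Suppose that $g=g_k$ is given. Write $\delta=\delta_k$, $\ell=\ell_k$ and $a=\delta/\eta$.

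\emph{Step 1: a random perturbation.} For $z\in\ell\Z^p$ choose a $(2/\ell)$-Lipschitz function $\chi_z:\R^p\to[0,1]$ which equals $1$ where $\|x-z\|_\infty\le\ell/2$ and vanishes where $\|x-z\|_\infty\ge\ell$. Let the $\xi_z$ be independent and uniformly distributed on $[0,1]$, and put
$$\psi(x)=2a\dist\Big(\sum_z\xi_z\chi_z(x),\Z\Big),\qquad\nu=(g+\psi)_*\mu.$$
Then $\Lip\psi\le C\delta/\ell$. For each $x$ some $\chi_z(x)$ equals $1$, so $\psi(x)$ is uniformly distributed on $[0,a]$. By (i), for every interval $I$,
$$\mathbb E\,\nu(I)=\frac1a\int_Ig_*\mu([t-a,t])\,dt\le(1+\eta)|I|.$$

Let $I_j=[j\delta/8,(j+1)\delta/8)$ and $G_j=g^{-1}(I_j-[0,a])$. Only points of $G_j$ contribute to $\nu(I_j)$, and $\mu(G_j)\le C\delta$ by (i). The variables $\psi(x)$ and $\psi(y)$ are independent if $|x-y|\ge2\sqrt p\,\ell$. Hence
$$\operatorname{Var}\nu(I_j)\le\mu(G_j)(2\sqrt p\,\ell)^\alpha\le C\gamma\delta^2.$$
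By Chebyshev's inequality, the event $\nu(I_j)>(1+2\eta)|I_j|$ has probability at most $C\gamma$.

This event depends only on those $\xi_z$ for which $\chi_z$ does not vanish identically on $G_j$. If the events with indices $j$ and $j'$ share a variable, then $\dist(G_j,G_{j'})\le2\sqrt p\,\ell$. By (ii) this implies $\dist(I_j,I_{j'})\le a+2\sqrt p\,K\delta$. So each event shares variables with at most $C(1+K)$ others. Only finitely many of the events are non-empty. If $\gamma$ is small in terms of $K$, Theorem \ref{thm:LLL} allows us to fix $\psi$ so that
$$\nu(I_j)\le(1+2\eta)|I_j|\quad\text{for every }j.$$

\emph{Step 2: a correction of the range.} Let $\bar\nu$ be the measure which has constant density on each $I_j$ and satisfies $\bar\nu(I_j)=\nu(I_j)$. Its density is at most $1+2\eta$. By (i) and $0\le\psi\le a$, we have $\bar\nu(I)\le|I|+a+2\delta$ for every interval $I$. As in the classical formula for the workload of a queue, put
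$$\phi(t)=\sup_{s\le t}\big(s+\bar\nu([s,t])\big).$$
Then $t\le\phi(t)\le t+a+2\delta$, and for $t<t'$,
$$\bar\nu([t,t'])\le\phi(t')-\phi(t)\le(1+2\eta)(t'-t).$$
Let $g_{k+1}=\phi\circ(g+\psi)$. Property (iii) is clear. If $I$ is a compact interval, then $\phi^{-1}(I)$ is an interval $[t,t']$, and
$$(g_{k+1})_*\mu(I)=\nu([t,t'])\le\bar\nu([t,t'])+2(1+2\eta)\delta/8\le|I|+\delta/2.$$
This is (i) for $k+1$. Finally, if $K$ is large enough,
$$\Lip g_{k+1}\le(1+2\eta)(K+C)\frac\delta\ell\le2^{1/\alpha-1}K\frac\delta\ell=K\frac{\delta_{k+1}}{\ell_{k+1}}.$$

By (iii), the $g_k$ converge to a function $h$ with $\|h-g_k\|\le C\delta_k$. Letting $k\to\infty$ in (i) gives $h_*\mu(I)\le|I|$ for all intervals, so $h_*\mu\le\lambda$. If $\ell_{k+1}<|x-y|\le\ell_k$, then
$$|h(x)-h(y)|\le(K+2C)\delta_k\le2\gamma^{-1}(K+2C)|x-y|^\alpha.$$
For $|x-y|>\ell_0$ the same bound follows from $\|h\|\le C\delta_0$.
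\end{proof}

\section{$\dub$ on compact sets}\label{sec:compact}

In this section $0<\alpha<1$. We first identify the part of $F$ on which a generic function can take a set of values of positive measure. The following way of charging only for the gaps in a path is a variant of one used for Lipschitz functions in \cite{Bate,AGPP}.

\begin{definition}
A \emph{chain} is a finite sequence $x_0,\dots,x_m$ in $F$. Its \emph{$\eps$-cost} is the sum of $|x_i-x_{i-1}|^\alpha$ over the steps with $|x_i-x_{i-1}|>\eps$. For $x\in F$ let
$$e(x,R)=\sup_{\eps>0}\ \inf\{\text{$\eps$-cost of a chain from $x$ to a point of }F\setminus B(x,R)\},$$
where $\inf\emptyset=\infty$. The ball $B(x,R)$ is \emph{passable} if $e(x,R)<R^\alpha/2$. The \emph{core} of $F$ is
$$F_\alpha=\Big\{x\in F:\liminf_{R\to0}R^{-\alpha}e(x,R)=0\Big\}.$$
\end{definition}

If $x$ belongs to a continuum contained in $F$, then $e(x,R)=0$ for small $R$, and so $x\in F_\alpha$. Adding one step to the beginning of a chain shows that
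\begin{equation}\label{eq:e}
e(x,R)\le e(y,R+|x-y|)+|x-y|^\alpha.
\end{equation}

\begin{definition}
For a dyadic cube $Q$ let $w(Q)=\Ha(F_\alpha\cap3Q)$. For $E\subset F$ let
$$W_n(E)=\sum_{Q\in\cD_n,\ Q\cap E\ne\emptyset}w(Q),\qquad\beta(E)=\limsup_{n\to\infty}\frac{\log\max(1,W_n(E))}{n\log2}.$$
For $x,y\in F$ put
\begin{align*}
b(y,R)&=\inf\{\beta(F\cap B(y,R)\setminus Z):\Ha(Z)\le R^\alpha/4\},\\
d_\alpha(x)&=\sup_{\rho>0}\ \inf\{b(y,R):|y-x|<\rho,\ R<\rho,\ B(y,R)\text{ is passable}\}.
\end{align*}
\end{definition}

The function $d_\alpha:F\to[0,\infty]$ is lower semicontinuous, and it is finite on $F_\alpha$.

Suppose for a moment that $F$ is a continuum. Then $F_\alpha=F$ and all small balls are passable. For small $R$, the function $|\cdot-x|^\alpha$ maps $F\cap B(x,R)$ onto $[0,R^\alpha]$. Hence $w(Q)$ is comparable to $\ell(Q)^\alpha$ for small cubes meeting $F$, and $\beta(E)=\max(0,\udim E-\alpha)$. Also $\mathcal H^1_\infty(F\cap B(y,R))\ge R$, while $\mathcal H^1_\infty(Z)<R$ for the sets $Z$ above. So $F\cap B(y,R)\setminus Z$ has dimension at least $1$. Therefore, for a continuum, $d_\alpha\ge1-\alpha$, and the right side of \eqref{eq:cont} is $\sup_Fd_\alpha$.

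The next lemmas explain the role of $e(x,R)$. Where it is large, a function can be flattened. Where it is small, the range of a function cannot have many gaps.

\begin{lemma}\label{lem:flat}
Let $\Lip g\le L$ and $[g]\le1-\theta$, where $\theta>0$, and let $\eta>0$. If $R$ is small enough, then the following holds. Whenever $X\subset F$ and $e(x,R)\ge\eta R^\alpha$ for all $x\in X$, there is $\tilde g\in\CF$ such that $\|\tilde g-g\|\le2LR$ and $\tilde g(X)$ is finite.
\end{lemma}

\begin{proof}
Take $\tau\le R$ with $\tau^\alpha\le\eta R^\alpha/4$, and a finite set $Y\subset X$ which is $\tau$-dense in $\overline X$. Choose $\eps\le R$ so that, for all $y\in Y$, every chain from $y$ to $F\setminus B(y,R)$ has $\eps$-cost at least $\eta R^\alpha/2$. Then every chain from a point $x\in\overline X$ to $F\setminus B(x,2R)$ has $\eps$-cost at least $\eta R^\alpha/4$.

Cut a chain in $\overline X$ into consecutive blocks, each running from a point $z$ to the first later point $z'$ outside $B(z,2R)$. A final piece remains, which stays within distance $2R$ of its starting point. Consider a block of $\eps$-cost $\kappa$. Treating its last step separately, we get
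$$|g(z)-g(z')|\le3LR+(1-\theta)\kappa\le\kappa,$$
provided that $3LR\le\theta\eta R^\alpha/4$. Let $\sigma(x,y)$ be the infimum of the $\eps$-costs of chains in $\overline X$ from $x$ to $y$. Summing over the blocks gives $|g(x)-g(y)|\le\sigma(x,y)+2LR$.

Now $\sigma$ is a pseudometric, $\sigma(x,y)\le|x-y|^\alpha$, and $\sigma(x,y)=0$ if $|x-y|\le\eps$. Hence $\tilde g(x)=\inf_{y\in\overline X}(g(y)+\sigma(x,y))$ is locally constant on the compact set $\overline X$. It satisfies $[\tilde g]\le1$ and $g-2LR\le\tilde g\le g$ there. Extend it by Lemma \ref{lem:ext}.
\end{proof}

\begin{lemma}\label{lem:core}
The set $F_\alpha$ is Borel, and $\lambda(f(F\setminus F_\alpha))=0$ for the generic $f\in\CF$.
\end{lemma}

\begin{proof}
The set $F\setminus F_\alpha$ is the union of the sets
$$X_k=\{x\in F:e(x,R)\ge R^\alpha/k\text{ for all }R<1/k\},$$
which are compact by \eqref{eq:e}. The map $f\mapsto\lambda(f(X_k))$ is upper semicontinuous. It vanishes on a dense set by Lemmas \ref{lem:ext} and \ref{lem:flat}. Hence it vanishes on a dense $G_\delta$ set.
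\end{proof}

\begin{lemma}\label{lem:cross}
Let $f\in\CF$, $x\in F$ and $e(x,R)<R^\alpha$. Suppose that $r_1<r_2\le f(x)$, and that $f\le r_1$ on $F\cap B(x,2R)\setminus B(x,R)$. Then
$$\lambda\big((r_1,r_2)\setminus f(F\cap B(x,R))\big)\le e(x,R).$$
\end{lemma}

\begin{proof}
Let $J_1,\dots,J_k$ be components of the open set on the left. Take $\eps<R$ with $\eps^\alpha<\min|J_i|$. Choose a chain from $x$ of $\eps$-cost less than $\min(R^\alpha,e(x,R)+\eps)$, stopped when it first leaves $B(x,R)$. Its steps are shorter than $R$, so it ends in $B(x,2R)$. Along the chain, $f$ passes from at least $r_2$ to at most $r_1$ without taking a value in any $J_i$. Thus each $J_i$ is jumped over in a single step, and such a step is longer than $\eps$. Since $[f]\le1$, we get $\sum|J_i|\le e(x,R)+\eps$. Let $\eps\to0$.
\end{proof}

The upper estimate comes from placing a bump on a ball for which $b(y,R)$ is small.

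\begin{lemma}\label{lem:bump}
Let $B(y,R)$ be passable and $b(y,R)<u$. Suppose that $g\in\CF$ equals $c+\max(0,R^\alpha-|\cdot-y|^\alpha)$ on $F\cap B(y,2R)$, and takes no value in $(c,c+R^\alpha)$ outside $B(y,R)$. If $f\in\CF$ and $\|f-g\|<R^\alpha/10$, then $\lambda(f(F))>0$. If also $\lambda(f(F\setminus F_\alpha))=0$, then $\dub^f(F)\le u$.
\end{lemma}

\begin{proof}
Let $J=(c+R^\alpha/10,c+9R^\alpha/10)$. The level sets $f^{-1}(r)$, $r\in J$, lie in $B(y,R)$. By Lemma \ref{lem:cross} they are non-empty outside a set of levels of measure at most $R^\alpha/2$. Choose $Z$ with $\Ha(Z)\le R^\alpha/4$ such that $E=F\cap B(y,R)\setminus Z$ has $\beta(E)<u$. Since $\frac45>\frac12+\frac14$, for a set of levels of positive measure we have $\emptyset\neq f^{-1}(r)\subset E\cap F_\alpha$.

For these levels, the number of cubes of $\cD_n$ meeting $f^{-1}(r)$ is at most
$$\sum_{Q\in\cD_n,\ Q\cap E\ne\emptyset}\mathbf 1_{f(F_\alpha\cap Q)}(r).$$
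The integral of this function is at most $W_n(E)$, and $\sum_n2^{-nu}W_n(E)<\infty$. As in \cite[Lemma 3.9]{BM}, the Borel--Cantelli lemma gives $\udim f^{-1}(r)\le u$ for almost all of these levels.
\end{proof}

For the lower estimate we need a building block with large level sets. This is where Theorem \ref{thm:spread} is used.

\begin{lemma}\label{lem:block}
For every $\kappa>0$ there is $c_1>0$, depending only on $p,\alpha,\kappa$, with the following property. Let $0<v<u$, and suppose that
\begin{equation}\label{eq:thick}
\beta(F\cap B(x,R)\setminus Z)>u\quad\text{whenever }\Ha(Z)\le\kappa R^\alpha.
\end{equation}
Then for every $N$ there are a function $h:\R^p\to[0,c_1R^\alpha]$ with $[h]\le1$ and a finite set $\mathcal N$ of integers $n\ge N$ as follows. For each $r\in[0,c_1R^\alpha]$ there is $n\in\mathcal N$ such that $h^{-1}(r)\cap F_\alpha\cap B(x,2R)$ contains at least $2^{nv}$ points at mutual distance at least $3\cdot2^{-n}$.
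\end{lemma}

\begin{proof}
The positive constants $c,C$ below depend only on $p,\alpha,\kappa$. We may increase $N$ freely. Let $E=F\cap B(x,R)$, and let $\mathcal Q$ be the family of cubes in $\bigcup_{n\ge N}\cD_n$ which meet $E$. We may assume that $3Q\subset B(x,2R)$ for all $Q\in\mathcal Q$.

\emph{Step 1: distributing mass.} Go through $\mathcal Q$ in some order. Give each cube $Q$ the largest mass $m_Q\in[0,\ell(Q)^uw(Q)]$ for which the masses given so far satisfy
\begin{equation}\label{eq:pack}
\sum_{Q'\subset P}m_{Q'}\le\ell(P)^\alpha\quad\text{for every dyadic cube }P.
\end{equation}
The total mass $m$ is finite by \eqref{eq:pack}. Call $P$ saturated if at the end equality holds in \eqref{eq:pack}, and let $Z$ be the union of the saturated cubes. The maximal saturated cubes are disjoint and cover $Z$, so $\Ha(Z)\le p^{\alpha/2}m$.

If $Q\in\mathcal Q$ meets $E\setminus Z$, then $Q$ lies in no saturated cube, and hence $m_Q=\ell(Q)^uw(Q)$. Thus $W_n(E\setminus Z)\le2^{nu}m$ for $n\ge N$, so $\beta(E\setminus Z)\le u$. By \eqref{eq:thick}, $m>p^{-\alpha/2}\kappa R^\alpha$. We retain a finite family of cubes with positive masses whose total, again denoted by $m$, is at least $cR^\alpha$.

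\emph{Step 2: allotting intervals of levels.} Spread each $m_Q$ uniformly over $Q$, and let $\mu$ be the sum of these measures. For a dyadic cube $P$,
$$\mu(P)\le\ell(P)^\alpha+\sum_{Q\supsetneq P}\ell(Q)^\alpha\Big(\frac{\ell(P)}{\ell(Q)}\Big)^p\le C\ell(P)^\alpha.$$
Theorem \ref{thm:spread}(a), after rescaling, gives $h_0$ with $[h_0]\le C$ and $(h_0)_*\mu\le\lambda$.

For each $n$, divide $\R$ into intervals of length $2^{-n\alpha}$. Assign each retained cube $Q\in\cD_n$ to the interval $I$ of this division which contains the value of $h_0$ at the centre of $Q$. Then $h_0(3Q)\subset C_1I$ for a constant $C_1\ge1$. Call $I$ heavy if the cubes assigned to it have total mass at least $|I|/n^2$.

Since $|h_0(B(x,2R))|\le CR^\alpha$, the mass assigned to the other intervals is at most $\sum_{n\ge N}CR^\alpha/n^2$. This is less than $m/2$ if $N$ is large. As $(h_0)_*\mu\le\lambda$, the union of the intervals $C_1I$, with $I$ heavy, has measure at least $m/2$. By the elementary covering lemma there are heavy intervals $I_1,\dots,I_k$ such that
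$$\text{the intervals }3C_1I_i\text{ are disjoint, and}\quad\sum|I_i|\ge cR^\alpha.$$

\emph{Step 3: covering each interval many times.} Fix $I=I_i$, of length $2^{-n\alpha}$. The cubes assigned to $I$ satisfy $\sum w(Q)\ge2^{nu}|I|/n^2$. Keeping one residue class of cubes modulo $6$, we retain at least a $6^{-p}$ part of this sum, and the cubes $3Q$ are then at mutual distance at least $3\cdot2^{-n}$.

Decrease the constant $c_0$ of Theorem \ref{thm:spread} so that $c_0(3\sqrt p)^\alpha\le1$. Then $c_0w(Q)\le|I|$. So we can form disjoint groups of these cubes, with $|I|\le\sum c_0w(Q)\le2|I|$ in each group. The number of groups can be made at least $c2^{nu}/n^2-1$, which exceeds $2^{nv}$ if $N$ is large. For each group, cover $\overline I$ by closed subintervals $J_Q$ with $|J_Q|\le c_0w(Q)$. By Theorem \ref{thm:spread}(b), define $h_1:3Q\to J_Q$ with H\"older constant at most $1$ and $h_1(F_\alpha\cap3Q)=J_Q$. Now every $t\in\overline I$ is taken on $F_\alpha$ at least once in every group.

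Do this for all $I_i$. On the union of the cubes $3Q$ belonging to one $I_i$ we have $[h_1]\le1$, because different cubes are at distance at least $|I_i|^{1/\alpha}$. Suppose that $y$ and $y'$ lie in cubes belonging to $I_i$ and $I_{i'}$, where $i\ne i'$. Then $h_0(y),h_1(y)\in C_1I_i$ and $h_0(y'),h_1(y')\in C_1I_{i'}$, while
$$|h_0(y)-h_0(y')|\ge C_1(|I_i|+|I_{i'}|).$$
Hence $y\ne y'$ and $|h_1(y)-h_1(y')|\le2|h_0(y)-h_0(y')|$. Thus $h_1$ is well defined, and it extends to $\R^p$ with $[h_1]\le C$.

Let $H=\bigcup\overline{I_i}$, and let $h$ be the multiple of $\pi_H\circ h_1$ with range $[0,c_1R^\alpha]$. If $c_1$ is small enough, then $[h]\le1$. Every non-empty level set of $h$ contains $h_1^{-1}(t)$ for some $t\in H$, which proves the lemma.
\end{proof}

Since $F$ may be disconnected, level sets can disappear under a small perturbation. The next lemma shows that this can be prevented on the core.

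\begin{lemma}\label{lem:stable}
Let $\eta>0$ and $[f]\le1-24\eta$. Suppose that $|f(x)-f(y)|\le\eta|x-y|^\alpha$ for all sufficiently close $x,y\in F$. Then for every $\eps>0$ there is a non-empty open set of functions $f'\in\CF$ with the following properties. We have $\|f'-f\|<\eps$, and for all $r$ outside a set of measure less than $\eps$, every point of $f^{-1}(r)\cap F_\alpha$ is within distance $\eps$ of a point of $(f')^{-1}(r)$.
\end{lemma}

\begin{proof}
Cover $F$ by $k$ disjoint dyadic cubes of diameter less than $\eps/2$, and put $\eps'=\eps/(3k)$. Continuous images of Borel sets are measurable, and each of these cubes $Q$ is an increasing union of compact sets. So there are compact sets $K_Q\subset Q$ with
$$\lambda\big(f(F_\alpha\cap Q)\setminus f(F_\alpha\cap K_Q)\big)<\eps'.$$
Fix small numbers $\theta,\rho_0>0$. The intervals
$$I=[f(x)-4\eta\rho^\alpha,f(x)+4\eta\rho^\alpha],\qquad x\in F_\alpha\cap K_Q,\quad\rho<\rho_0,\quad e(x,\rho)<\theta\rho^\alpha,$$
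form a Vitali cover of $f(F_\alpha\cap K_Q)$. For each $Q$, select finitely many disjoint ones which cover this set up to measure $\eps'$. If $\rho_0$ is small, then $f(F\cap B(x,3\rho))\subset I$, and balls $B(x,3\rho)$ belonging to different cubes are disjoint. Hence all the selected sets $F\cap B(x,3\rho)$ are disjoint.

Let $\chi$ be the continuous piecewise linear function on $[0,\infty)$ with $\chi(0)=5$, $\chi=-7$ on $[1,2]$ and $\chi=0$ on $[3,\infty)$, which is linear on $[0,1]$ and on $[2,3]$. Obtain $\tilde f$ by adding to $f$ the functions $\eta\rho^\alpha\chi(|\cdot-x|/\rho)$ for all selected pairs $(x,\rho)$. Each of them has H\"older constant at most $12\eta$, and their supports in $F$ are disjoint. So $\tilde f\in\CF$.

Let $f'\in\CF$ satisfy $\|f'-\tilde f\|<\eta\rho^\alpha$ for all selected $\rho$. For each selected pair, $f'(x)\ge\max I$, and $f'\le\min I$ on $F\cap B(x,2\rho)\setminus B(x,\rho)$. Lemma \ref{lem:cross} gives
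$$\lambda\big(I\setminus f'(F\cap B(x,\rho))\big)\le\theta\rho^\alpha=\frac{\theta|I|}{8\eta}.$$
For each $Q$, the sum of these errors is at most $\theta(|f(F)|+8\eta\rho_0^\alpha)/(8\eta)$, which is less than $\eps'$ if $\theta$ is small. Thus for all $r$ outside a set of measure less than $3k\eps'=\eps$, if $f^{-1}(r)$ meets $F_\alpha\cap Q$, then $(f')^{-1}(r)$ meets the $\rho_0$-neighbourhood of $Q$. Since $\|f'-f\|\le8\eta\rho_0^\alpha$, it remains to take $\rho_0$ small enough.
\end{proof}

We now insert the building blocks into an arbitrary function. The Baire category scheme is that of \cite[Lemma 3.7]{BM}.

\begin{proposition}\label{prop:lower}
Let $K\subset F$ be compact, let $U\supset K$ be open in $\R^p$, and let $u>0$. Suppose that for some $\kappa>0$, condition \eqref{eq:thick} holds for all sufficiently small passable balls centred in $K$. Then for the generic $f\in\CF$,
$$\udim(f^{-1}(r)\cap U)\ge u\quad\text{for almost every }r\in f(K).$$
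\end{proposition}

\begin{proof}
Fix $0<v<u$, $\delta>0$ and a non-empty open set $\cU\subset\CF$. We find a non-empty open subset of $\cU$ on which $f^{-1}(r)\cap U$ is $(\delta,v)$-rich for all $r\in f(K)$ outside a set of measure less than $2\delta$. This suffices: intersect the resulting dense open sets over rational $v$ and $\delta=2^{-k}$, and apply the Borel--Cantelli lemma.

Let $m_0=\inf_{f\in\cU}\lambda(f(K))$. There are $f_0\in\cU$ and an open set $O\supset f_0(K)$ with $\lambda(O)<m_0+\delta$. By Lemma \ref{lem:ext}, take $g\in\cU$ with $g(K)\subset O$, $\Lip g\le L$ and $[g]\le1-\theta$, where $L,\theta>0$. Let $R$ be small. Denote by $P$ the set of $x\in K$ for which $B(x,R)$ is passable, and by $T$ the closed $2LR$-neighbourhood of $g(P)$. Then $T\subset O$.

Lemma \ref{lem:flat}, applied to $X=K\setminus P$, gives $\tilde g\in\cU$ such that $\tilde g(K)\setminus T$ is finite. Therefore $\lambda(T)\ge m_0$, that is,
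\begin{equation}\label{eq:OT}
\lambda(O\setminus T)<\delta.
\end{equation}

Choose points $x_j\in P$ whose values $g(x_j)$ form a maximal $5LR$-separated subset of $g(P)$. The balls $B(x_j,2R)$ lie in $U$ and are at mutual distance at least $R$. The intervals $J_j=[g(x_j)-7LR,g(x_j)+7LR]$ cover $T$. Take $N$ with $2^{-N}\le\delta$, and let $h_j$ and $\mathcal N_j$ be given by Lemma \ref{lem:block} for $B(x_j,R)$. On $F\cap B(x_j,2R)$ define
$$\psi=g(x_j)-7LR+\frac{14LR}{c_1R^\alpha}\,h_j-g.$$
On the union of these sets we have $|\psi|\le9LR$ and $[\psi]\le CLR^{1-\alpha}$, where $C$ depends only on $c_1$. Extend $\psi$ to $F$ with the same bounds, and put $f_1=g+\psi$. If $R$ is small, then $f_1\in\cU$, $f_1(K)\subset O$, and $f_1$ satisfies the assumptions of Lemma \ref{lem:stable} with $\eta=\theta/25$.

For every $r\in J_j$, the set $f_1^{-1}(r)\cap F_\alpha\cap B(x_j,2R)$ contains at least $2^{nv}$ points at mutual distance at least $3\cdot2^{-n}$, for some $n\in\mathcal N_j$. Apply Lemma \ref{lem:stable} with $\eps<\delta$ such that $\eps\le2^{-n}$ for all $n\in\bigcup\mathcal N_j$. If $\eps$ is small enough, we obtain a non-empty open set of functions $f\in\cU$ such that $f(K)\subset O$, and $f^{-1}(r)\cap U$ is $(\delta,v)$-rich for all $r\in T$ outside a set of measure less than $\delta$. Together with \eqref{eq:OT}, this finishes the proof.
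\end{proof}

If $F_\alpha=\emptyset$, then by Lemma \ref{lem:core} the generic function has a null range, and $\dub(\alpha,F)=0$. Otherwise put
$$d^-=\min_{x\in F}d_\alpha(x),\qquad d^+=\sup\{d_\alpha(x):x\text{ lies in a continuum contained in }F\},$$
with the convention that $d^+=d^-$ if $F$ is totally disconnected. Both numbers are finite.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, and let $F\subset\R^p$ be compact with $F_\alpha\ne\emptyset$. Then:
\begin{itemize}
\item[(a)] $\dub(\alpha,F)=d^+$. In particular, \eqref{eq:cont} holds for every continuum.
\item[(b)] The largest $d$ such that $\dub^f(F)\ge d$ for the generic $f$ is $d^-$. Hence $\dub^f(F)$ is constant on a dense $G_\delta$ set if and only if $d^-=d^+$.
\end{itemize}
Both statements remain true if upper box dimension is replaced by packing dimension in the definition of $\dub^f(F)$.
\end{theorem}

\begin{proof}
Since $\dim_P\le\udim$, we prove the upper estimates for $\udim$ and the lower estimates for $\dim_P$.

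\emph{Upper estimates.} Let $u>d^+$. The set $Y=\{d_\alpha<u\}$ is non-empty and contains every continuum in $F$. Let $g\in\CF$ with $[g]<1$, and let $\eps>0$. Put $m=\sup_Yg$, and choose $x\in Y$ with $g(x)>m-\eps$. No component of $F$ meets both of the compact sets $\{g\le m+\eps\}$ and $\{g\ge m+2\eps\}$. Hence $F$ is the union of disjoint compact sets $F'$ and $F''$ which contain the first and the second of them, respectively.

Put $c=m-2\eps$. Let $\phi$ be the continuous function which equals $c$ on $[m-2\eps,m+2\eps]$ and has slope $1$ elsewhere. For small $\tau\in(0,\eps)$, the function $g_1=\phi\circ g+\tau\mathbf 1_{F''}$ satisfies $[g_1]<1$ and $\|g_1-g\|\le5\eps$. It takes no value in $(c,c+\tau)$, and it equals $c$ in a neighbourhood of $x$.

There are arbitrarily small passable balls $B(y,R)$, arbitrarily near $x$, with $b(y,R)<u$. Let $g_2=g_1+\max(0,R^\alpha-|\cdot-y|^\alpha)$. If the ball is small and near enough, then $g_2\in\CF$. Indeed, on the neighbourhood where $g_1=c$ only the bump matters, and at larger distances we use $[g_1]<1$. Moreover, $g_2$ satisfies the assumptions of Lemma \ref{lem:bump} and $\|g_2-g\|\le6\eps$.

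Such functions $g_2$ are therefore dense in $\CF$. By Lemmas \ref{lem:core} and \ref{lem:bump}, the generic $f$ has $\lambda(f(F))>0$ and $\dub^f(F)\le u$. This gives $\dub(\alpha,F)\le d^+$.

If $u>d^-$, then some passable ball has $b(y,R)<u$. Apply Lemma \ref{lem:bump} to $g=\max(0,R^\alpha-|\cdot-y|^\alpha)$. It shows that $\dub^f(F)\le u$ on a non-meagre set, which is the upper estimate in (b).

\emph{Lower estimates.} If $d_\alpha>u>0$ on a compact set $K\subset F$, then by compactness the assumption of Proposition \ref{prop:lower} holds with $\kappa=1/4$. Apply the proposition to all rational $u>0$ and all rational balls $B$ such that $d_\alpha>u$ on $K=F\cap B$, taking for $U$ the interior of the doubled ball. We find that for the generic $f$ and almost every $r$, the following holds for all rational $u$: every non-empty relatively open subset of $f^{-1}(r)\cap\{d_\alpha>u\}$ has upper box dimension at least $u$. This set is locally compact. If it is non-empty, then by Baire's theorem its packing dimension is at least $u$. Hence, for the generic $f$ and almost every $r$,
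\begin{equation}\label{eq:pointwise}
\dim_Pf^{-1}(r)\ge d_\alpha(x)\quad\text{for every }x\in f^{-1}(r).
\end{equation}
As $\lambda(f(F))>0$ generically, this proves (b). It also proves (a) if $F$ is totally disconnected.

Finally, suppose that $d_\alpha(x)>u$, where $x$ lies in a continuum in $F$. The set $V=\{d_\alpha>u\}$ is a neighbourhood of $x$ in $F$, so by the boundary bumping theorem it contains a continuum $\Gamma$. Choose $g\in\CF$ which vanishes outside $V$ and takes both signs on $\Gamma$. For all $f$ near $g$ we have $f(F\setminus V)\subset f(\Gamma)$, so every non-empty level set meets $V$. Every dense $G_\delta$ set contains such an $f$ which also satisfies \eqref{eq:pointwise}. Hence $\dub(\alpha,F)\ge u$, and (a) follows.
\end{proof}

Recall that $F$ is Ahlfors $s$-regular if it supports a measure giving mass comparable to $R^s$ to the balls $B(x,R)$ with $x\in F$ and $R\le|F|$.

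\begin{corollary}\label{cor:hom}
Let $0<\alpha<1$ and $s=\dim_HF$. Suppose that $F$ is an Ahlfors $s$-regular continuum, or a self-similar set with $F_\alpha\ne\emptyset$. (The latter holds for all self-similar sets which are not totally disconnected.) Then $\dub^f(F)=s-\alpha$ for the generic $f\in\CF$.
\end{corollary}

\begin{proof}
We have seen that the generic $f$ has $\lambda(f(F_\alpha))=\lambda(f(F))>0$. Thus $\Ha(F_\alpha)>0$ and $s\ge\alpha$. Since $\udim F=s$, Lemma \ref{lem:BM} gives the upper estimate, and we may assume that $s>\alpha$.

Let $\alpha<t<s$. There is $c>0$ such that $\mathcal H^t_\infty(F\cap B(x,R))\ge cR^t$ for small balls centred in $F$, and $w(Q)\ge c\ell(Q)^\alpha$ for small cubes meeting $F$. For regular continua this follows from the mass distribution principle. For self-similar sets it follows from \eqref{eq:copy}, because $S(F)\subset F$ implies $S(F_\alpha)\subset F_\alpha$.

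Choose $\kappa$ with $\kappa^{t/\alpha}<c$. If $\Ha(Z)\le\kappa R^\alpha$, then $\dim_H(F\cap B(x,R)\setminus Z)\ge t$, and so $\beta(F\cap B(x,R)\setminus Z)\ge t-\alpha$. Apply Proposition \ref{prop:lower} with $K=F$ and $0<u<t-\alpha$, and let $u\to s-\alpha$ along a sequence.
\end{proof}

We finish the section with two examples.

\begin{remark}\label{rem:generic}
Let $F=[0,1]^2\cup([1,2]\times\{0\})$. Then $d_\alpha=2-\alpha$ inside the square and $d_\alpha=1-\alpha$ on $(1,2]\times\{0\}$. Thus $d^-<d^+$, and $\dub^f(F)$ has no generic value. This set has nice connection type in the sense of \cite{BM}, so it is a counterexample to \cite[Theorem 3.8]{BM} as stated there. The proof of that theorem passes from a lower bound on $\dub^f(F)$ to the same bound for a small piece of $F$, and this step fails here. Theorem \ref{thm:main}(b) gives the correct criterion. The lower estimates of \cite{BM} quoted in the introduction remain valid, since they follow from Corollary \ref{cor:hom}.
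\end{remark}

\begin{remark}
Homogeneity cannot be dropped from Corollary \ref{cor:hom}, nor even from the weaker estimate $\dub(\alpha,F)\ge\dim_HF-1$. Let $k\ge2$, let $(q_j)$ be a dense sequence of distinct points in $[0,1]^k$, and let
$$F=([0,1]^k\times\{0\})\cup\bigcup_j\big(\{q_j\}\times[0,2^{-j}]\big).$$
Near a point with positive last coordinate this continuum is a segment, so $d_\alpha=1-\alpha$ on a dense set. By lower semicontinuity, $d_\alpha\equiv1-\alpha$. Hence $\dub(\alpha,F)=1-\alpha$, although $\dim_HF=k$.
\end{remark}

\section{$\dub$ on connected self-similar sets and the Sierpi\'nski triangle}\label{sec:ss}

For connected self-similar sets a direct argument is available. It includes $\alpha=1$, and it gives the lower estimate for every level in the interior of the range. Let $F$ be a self-similar continuum, $s=\dim_HF$ and $0<\alpha\le1$. In the two lemmas we assume that $s>\alpha$, and we fix $t\in(\alpha,s)$.

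Since $\udim F>t$, there is $\rho$ such that $q=c_F\rho<1$ and there are $M\ge q^{-t}$ disjoint balls of radius $\rho$ centred in $F$. By \eqref{eq:copy} we obtain similarities $S_0,\dots,S_{M-1}$, of ratio at least $q$, such that the sets $S_i(F)\subset F$ are disjoint. Let $\tau>0$ be the smallest distance between two of them. For $\mathbf i\in\{0,\dots,M-1\}^n$ put $S_{\mathbf i}=S_{i_1}\circ\dots\circ S_{i_n}$. If the longest common initial segment of $\mathbf i$ and $\mathbf j$ has length $k<n$, then
\begin{equation}\label{eq:sep}
\dist(S_{\mathbf i}(F),S_{\mathbf j}(F))\ge\tau q^k.
\end{equation}

The building block is a distribution function on these pieces, in the spirit of \cite[Theorem 2.1]{KMZ}, with an oscillation of the largest admissible order added on each piece.

\begin{lemma}\label{lem:ssblock}
There are a constant $C_2$ and functions $h_n:F\to[-3,3]$ with $[h_n]\le C_2$ such that the following holds. If $h$ is continuous and $\|h-h_n\|\le q^{n\alpha}$, then $h$ takes every value $r\in[0,1]$ at $\lfloor q^{-n(t-\alpha)}\rfloor$ or more points which are at mutual distance at least $\tau q^n$.
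\end{lemma}

\begin{proof}
Fix an affine function $\varphi$ with $\varphi(F)=[-2,2]$. For words $\mathbf i$ of length $n$ and $x\in F$ let
$$a_{\mathbf i}=\sum_{k=1}^ni_kM^{-k},\qquad h_n(S_{\mathbf i}(x))=a_{\mathbf i}+q^{n\alpha}\varphi(x).$$
On each piece, $[h_n]\le[\varphi|_F]$. On two pieces as in \eqref{eq:sep}, the values differ by at most $M^{-k}+4q^{n\alpha}\le5q^{k\alpha}$. So we may take $C_2=\max([\varphi|_F],5\tau^{-\alpha})$, extend $h_n$ to $F$ and truncate.

The numbers $a_{\mathbf i}$ are the multiples of $M^{-n}$ in $[0,1)$. Hence at least $\lfloor M^nq^{n\alpha}\rfloor\ge\lfloor q^{-n(t-\alpha)}\rfloor$ of them satisfy $|a_{\mathbf i}-r|\le q^{n\alpha}$. For each of these, the interval $h(S_{\mathbf i}(F))$ contains $[a_{\mathbf i}-q^{n\alpha},a_{\mathbf i}+q^{n\alpha}]$, and so it contains $r$.
\end{proof}

Next we make room for copies of this block at all levels.

\begin{lemma}\label{lem:room}
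Let $A>0$, and let $g_0:\R^p\to\R$ be a Lipschitz $C^\infty$ function with $[g_0]\le1$ which is not constant on $F$. Then $g_0|_F$ can be uniformly approximated by functions $g$ with $[g]\le[g_0]$ and the following property. For all small $\ell>0$ one can choose points $x_j\in g^{-1}(j\ell)$, one for each integer $j$ with $j\ell\in g(F)$, such that $|x_i-x_j|^\alpha\ge A\ell$ for $i\ne j$.
\end{lemma}

\begin{proof}
If $\alpha<1$, take $g=g_0$. Any choice of points works, since $|x_i-x_j|\ge\ell/\Lip g_0$.

Let $\alpha=1$, so that $Mq>1$. Passing to the affine hull of $F$, we may assume that all orthogonal projections of $F$ to lines have length at least some $\omega>0$. Fix an integer $m\ge A$, and fix $n$ with $(Mq)^n\omega>24m|F|$. Let $G$ be the open set of those $r$ for which there are disjoint continua $\Gamma_1,\dots,\Gamma_m\subset F$ such that $r$ is interior to every $g_0(\Gamma_i)$. We claim that $\lambda(g_0(F)\setminus G)=0$.

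Let $r=g_0(x)$, where $x\in F$ and $a=|\nabla g_0(x)|>0$. Take a similarity $T$ of small ratio $\rho$ with $x\in T(F)\subset F$. By differentiability, the $M^n$ intervals $g_0(TS_{\mathbf i}(F))$ have length at least $a\rho q^n\omega/2$, and they lie in
$$J=[r-2a\rho|F|,r+2a\rho|F|].$$
Their middle thirds have total length greater than $m|J|$, so $m$ of these middle thirds have a common point. Thus $G\cap J$ contains an interval of length $a\rho q^n\omega/3$. As $\rho$ can be arbitrarily small, $r$ is not a density point of $\R\setminus G$. The claim follows from Sard's theorem and the Lebesgue density theorem.

Given $\eps>0$, choose a non-empty compact set $H\subset G$ with $\lambda(g_0(F)\setminus H)<\eps$. By compactness, there is $\sigma>0$ such that every $r\in H$ has $m$ preimages in $F$ at mutual distance at least $\sigma$. Let $g=\min_Fg_0+\pi_H\circ g_0$. Then $|g-g_0|\le\eps$ on $F$ and $[g]\le[g_0]$. Since $\pi_H(H)=\pi_H(\R)$, every value of $g$ has $m$ preimages at mutual distance at least $\sigma$.

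We can therefore choose the points $x_j$ successively so that each is at distance at least $\sigma/2$ from the preceding $m-1$ points. If $|i-j|\ge m$, then $|x_i-x_j|\ge m\ell$ because $\Lip g\le1$. So the lemma holds for $\ell\le\sigma/(2A)$.
\end{proof}

\begin{theorem}\label{thm:ss}
Let $F\subset\R^p$ be a connected self-similar set with more than one point, $s=\dim_HF$ and $0<\alpha\le1$. Then the generic $f\in\CF$ satisfies
$$\udim f^{-1}(r)\ge s-\alpha\quad\text{for every }r\in(\min f,\max f),$$
with equality for almost every such $r$. Consequently, $\dub(\alpha,F)=s-\alpha$. In particular, for the Sierpi\'nski triangle,
$$\dub(\alpha,\Delta)=\frac{\log3}{\log2}-\alpha\qquad(0<\alpha\le1).$$
\end{theorem}

\begin{proof}
We have $s\ge1$, and the generic function is non-constant. By Lemma \ref{lem:BM} only the lower estimate needs proof, and we may assume that $s>\alpha$. Fix $0<v<t-\alpha<s-\alpha$ and $\delta>0$. It suffices to find a dense open set of functions $f$ for which $f^{-1}(r)$ is $(\delta,v)$-rich for all $r\in[\min f+\delta,\max f-\delta]$. We can then intersect these sets over rational $v$ and $\delta$.

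Take $g_0$ as in Lemma \ref{lem:room}, with $[g_0]\le1-\theta$ and $0<\theta<1$. Such functions are dense by Lemma \ref{lem:ext}. Put
$$\kappa=(\theta/8)^{1/\alpha},\qquad A=\max\big(24/\theta,\ C_2(c_F\kappa)^{-\alpha}\big).$$
Let $g$, close to $g_0$, and the points $x_j$ be given by Lemma \ref{lem:room}, with $\ell$ small. Write $d=(A\ell)^{1/\alpha}$. By \eqref{eq:copy} choose similarities $T_j$, of ratio at least $c_F\kappa d$, with $T_j(F)\subset F\cap B(x_j,\kappa d)$. These sets are at mutual distance at least $d/2$. Define
$$f_n=j\ell+\ell\,h_n\circ T_j^{-1}\quad\text{on }T_j(F).$$
On each of these sets, $[f_n]\le C_2\ell(c_F\kappa d)^{-\alpha}\le1$ and
$$|f_n-g|\le3\ell+(\kappa d)^\alpha\le\theta d^\alpha/4.$$
If $x$ and $y$ lie in different sets, then
$$|f_n(x)-f_n(y)|\le(1-\theta)|x-y|^\alpha+\theta d^\alpha/2\le|x-y|^\alpha.$$
By Lemma \ref{lem:ext}, $f_n$ extends to an element of $\CF$ with $\|f_n-g\|\le A\ell$.

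Let $f\in\CF$ and $\|f-f_n\|<\ell q^{n\alpha}$. By Lemma \ref{lem:ssblock}, $f$ takes each value $r\in[j\ell,(j+1)\ell]$ at $\lfloor q^{-n(t-\alpha)}\rfloor$ or more points at mutual distance at least $c_F\kappa d\tau q^n$. Since $v<t-\alpha$, all these level sets are $(\delta,v)$-rich if $n$ is large. The intervals $[j\ell,(j+1)\ell]$ cover $[\min g+\ell,\max g]$. This interval contains $[\min f+\delta,\max f-\delta]$ as soon as $(A+2)\ell<\delta$. As $\ell$ can be arbitrarily small, we have found suitable open sets arbitrarily near $g_0$.
\end{proof}

\section{Open problems}\label{sec:open}

Two cases are not decided by our results.

\begin{question}
What is $\dub(1,F)$ for a general compact set $F$? The method of Section \ref{sec:compact} does not apply, because Theorem \ref{thm:spread} is false for $\alpha=1$. The example of \cite{VIM} suggests that Hausdorff content has to be replaced by a different set function.
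\end{question}

\begin{question}
For a self-similar set and $\alpha<1$, Lemma \ref{lem:core} and Corollary \ref{cor:hom} show that $\dub(\alpha,F)$ is $0$ if the core is empty, and $\dim_HF-\alpha$ otherwise. Can a totally disconnected self-similar set have a non-empty core?
\end{question}

\end{document}
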